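\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\begin{center}\large\bf PROJECTIVE NORMALITY OF COMPLETE SYMMETRIC\\
VARIETIES AND ODA'S CONJECTURE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ruzzi reduced the projective normality of smooth complete symmetric varieties to a problem on a special class of toric varieties. We prove that this problem is equivalent to Oda's conjecture for all smooth projective toric varieties, even when it is restricted to a single family of symmetric spaces of unbounded rank. We then solve it for all the varieties whose map to the wonderful compactification has fibres of dimension at most 2, and in particular in rank 3. On these varieties the product of sections of an ample line bundle and of any line bundle generated by global sections is surjective. In every rank greater than 2 we show that it is not enough to assume that the tensor product is ample.
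\end{abstract}

Let $G/H$ be a complex homogeneous symmetric variety of adjoint type and of rank $l$, and let $X$ be its wonderful compactification \cite{CSV1}. A \emph{complete symmetric variety} is a complete equivariant embedding $Y$ of $G/H$ which dominates $X$. All such varieties are assumed to be smooth. By De Concini and Procesi \cite{CSV2} they correspond to the smooth toric varieties $Z$ which are proper and birational over $\mathbf{A}^{l}$. For the wonderful variety, the product of sections is understood.

\begin{thm}[Chiriv\`{\i} and Maffei \cite{CM}]\label{CM}
If $L_{1}$ and $L_{2}$ are line bundles on $X$ generated by global sections, then
$H^{0}(X,L_{1})\otimes H^{0}(X,L_{2})\rightarrow H^{0}(X,L_{1}\otimes L_{2})$ is surjective.
\end{thm}

Ruzzi \cite{R} asked how far this extends to an arbitrary $Y$. For two ample spherical line bundles he proved that the question on $Y$ is equivalent to the same question on $Z$. He answered it in rank 2 and for some families of blow-ups in higher rank. Since the polyhedra attached to $Z$ are unbounded, one could hope that this problem is easier than its analogue for complete toric varieties:

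\begin{quote}
$(O_{d})$ On every smooth projective toric variety of dimension $d$, the product of sections of any two ample line bundles is surjective.
\end{quote}

Oda's conjecture \cite{O} says that every ample line bundle on a smooth projective toric variety is projectively normal. It is equivalent to $(O_{d})$ for all $d$. Fakhruddin \cite{F} proved $(O_{2})$, also when one of the two bundles is only generated by global sections; see also \cite{HNPS}. Projective normality in dimension 3 was proved in 2026; see Curtis and Liu \cite{CL} and the first proof cited there. Our first result shows that the symmetric problem is exactly as hard as Oda's.

\begin{thm}\label{A}
Let $G/H$ have rank $l$.
\begin{enumerate}
\item If $(O_{l})$ holds, then the product of sections of two ample line bundles is surjective on every complete symmetric variety with open orbit $G/H$.
\item Conversely, this surjectivity implies $(O_{l-1})$.
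\item Let $\mathcal{F}$ be any family of homogeneous symmetric varieties of adjoint type and of unbounded rank. The following conditions are equivalent:
\begin{enumerate}
\item Oda's conjecture holds;
\item every ample line bundle on every complete symmetric variety is projectively normal;
\item $H^{0}(Y,L)^{\otimes2}\rightarrow H^{0}(Y,L^{\otimes2})$ is surjective whenever $L$ is ample, the open orbit of $Y$ belongs to $\mathcal{F}$, and $Y\rightarrow X$ is an isomorphism outside the closed orbit of $X$.
\end{enumerate}
\end{enumerate}
\end{thm}

The first point is essentially Ruzzi's reduction; the converse is new. For instance, Oda's conjecture is equivalent to a statement on the equivariant modifications of the varieties of complete quadrics along their closed orbits.

We do not prove or disprove Oda's conjecture, so Ruzzi's question remains open in general. Our second result answers it, in a stronger form, for a class of varieties which contains all those of rank at most 3.

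\begin{thm}\label{B}
Suppose that the fibres of $Y\rightarrow X$ have dimension at most 2; this always holds if $l\leq3$. Let $L_{1}$ be ample and let $L_{2}$ be generated by global sections. Then
\[H^{0}(Y,L_{1})\otimes H^{0}(Y,L_{2})\longrightarrow H^{0}(Y,L_{1}\otimes L_{2})\]
is surjective. In particular $L_{1}$ is projectively normal.
\end{thm}

In rank 3, projective normality alone can also be obtained by combining \cite{CL} with \cite{R}. Our proof does not use \cite{CL}, and it applies to two unrelated line bundles, of which only one is ample. The ampleness of that bundle cannot be replaced by the ampleness of the product.

\begin{thm}\label{C}
For every $G/H$ of rank at least 3 there are a projective complete symmetric variety $Y$ and line bundles $L_{1}$, $L_{2}$ on $Y$ generated by global sections, such that $L_{1}\otimes L_{2}$ is ample and the product of sections is not surjective.
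\end{thm}

Section 1 recalls the facts that we need. Sections 2 and 3 prove Theorem~\ref{A}, Section 4 proves Theorem~\ref{B}, and Section 5 proves Theorem~\ref{C}.

\section{Introduction}

We follow the notation of \cite{R}, and we take $G$ simply connected. Let $\alpha_{1}^{s},\dots,\alpha_{l}^{s}$ be the simple restricted roots and let $M$ be the lattice that they generate. Set $f_{i}=-\alpha_{i}^{s}$, and let $e_{1},\dots,e_{l}$ be the dual basis of $N=\mathrm{Hom}(M,\Z)$. We write
\[\sigma_{0}=\sum\R^{+}e_{i},\qquad C=\sum\R^{+}f_{i},\qquad M^{+}=C\cap M.\]
The Picard group of $X$ is a lattice $\Lambda_{X}$ of weights of $G$. It contains the lattice $\Omega$ generated by the spherical weights, and $\Omega\supset M$. For $\lambda\in\Omega$ the numbers $\langle\lambda,(\alpha_{j}^{s})^{\vee}\rangle$ are integers. The weight $\lambda$ is dominant exactly when they are all non-negative, and it is called \emph{regular} when they are all positive.

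A complete symmetric variety $\pi:Y\rightarrow X$ corresponds to a smooth fan $\Delta$ with support $\sigma_{0}$. Its open toric variety is $Z=\pi^{-1}(\mathbf{A}^{l})$, where $\mathbf{A}^{l}\subset X$ is the standard slice. Locally over $X$, the map $\pi$ is the product of $Z\rightarrow\mathbf{A}^{l}$ with an affine space. The closure $Z^{c}$ of $Z$ in $Y$ is a smooth complete toric variety of dimension $l$ \cite{CSV2}.

The line bundles on $Y$ are the $L_{h}$, where $h=(h|\sigma)$ is a family of elements of $\Lambda_{X}$, indexed by the maximal cones of $\Delta$, such that $h|\sigma-h|\sigma'$ belongs to $M$ and vanishes on $\sigma\cap\sigma'$ \cite[Theorem 2.4]{B}. We call $h$ \emph{convex} if $h|\sigma-h|\sigma'\geq0$ on $\sigma'$ for all $\sigma,\sigma'$, and \emph{strictly convex} if moreover the $h|\sigma$ are distinct. Both conditions can be checked on the pairs of cones that share a wall \cite[\S6.1]{CLS}. We call $h$ \emph{spherical} if all the $h|\sigma$ are dominant weights in $\Omega$.

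Let $Q_{h}$ be the polyhedron of the points $\mu$ of the affine space $h|\sigma+M_{\R}$ such that $\mu-h|\sigma\geq0$ on $\sigma$, for every maximal cone $\sigma$. Let $\Pi(Z,h)=Q_{h}\cap(h|\sigma+M)$, and let $\Pi(Y,h)$ be the set of dominant weights in $\Pi(Z,h)$. If $h$ and $k$ are convex, then
\[Q_{h}=\conv\{h|\sigma\}+C,\qquad Q_{h+k}=Q_{h}+Q_{k}.\]
If $h$ is strictly convex, then $\Delta$ is the inner normal fan of $Q_{h}$, and the bounded faces of $Q_{h}$ correspond to the complete stable subvarieties of $Z$ of the same dimension. Finally, let $\Pi(Z^{c},h)$ be the set of weights which indexes the semi-invariant sections of $L_{h}|Z^{c}$.

\begin{thm}[Lemma 2.7, Theorem 3.4 and \S4 in \cite{B}]\label{sections}
\mbox{}
\begin{enumerate}
\item $H^{0}(Y,L_{h})=\bigoplus_{\mu\in\Pi(Y,h)}V_{\mu}^{*}$, where $V_{\mu}$ is the irreducible representation of highest weight $\mu$.
\item For each $\mu\in\Pi(Z,h)$, the line bundle $L_{h}\otimes\pi^{*}L_{\mu}^{-1}$ has a non-zero $G$-invariant section $s^{h-\mu}$.
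\item If $h$ is spherical, then $\Pi(Y,h)\subset\Pi(Z^{c},h)\subset\Pi(Z,h)$, and the restriction $H^{0}(Y,L_{h})\rightarrow H^{0}(Z^{c},L_{h}|Z^{c})$ is surjective.
\end{enumerate}
\end{thm}

\begin{prop}[Proposition 2.1 in \cite{R} and its proof]\label{ample}
\mbox{}
\begin{enumerate}
\item $L_{h}$ is generated by global sections if and only if $h$ is convex and all the $h|\sigma$ are dominant.
\item If $h$ is spherical, then $L_{h}$ is ample if and only if $h$ is strictly convex and all the $h|\sigma$ are regular.
\item If $L_{h}$ is ample, then $h=h'+\omega$, where $h'$ is spherical, $L_{h'}$ is ample and $\omega\in\Lambda_{X}$ is dominant.
\end{enumerate}
\end{prop}

We denote by $M_{h,k}$ the product $H^{0}(Y,L_{h})\otimes H^{0}(Y,L_{k})\rightarrow H^{0}(Y,L_{h+k})$.

\section{Reduction to the toric varieties}

The arguments of this section are those of \cite[\S\S3--5]{R}. We need them for line bundles which are not necessarily spherical and of which only one is ample, so we give the proofs. The first lemma is \cite[Proposition 4.2]{R} in the spherical case.

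\begin{lem}\label{raise}
If $L_{h}$ is ample, then $\Pi(Z,h)=\Pi(Y,h)+M^{+}$.
\end{lem}

{\em Proof.} Write $h=h'+\omega$ as in Proposition~\ref{ample}. We have $\Pi(Z,h)=\Pi(Z,h')+\omega$ and $\Pi(Y,h)\supset\Pi(Y,h')+\omega$, so we may assume that $h$ is spherical.

Let $\lambda\in\Pi(Z,h)$, and write $\lambda=v+\sum a_{i}f_{i}$ with $v\in\conv\{h|\sigma\}$ and real $a_{i}\geq0$. If $\lambda$ is not dominant, then for some $j$
\[-1\geq\langle\lambda,(\alpha_{j}^{s})^{\vee}\rangle\geq1-2a_{j},\]
because the $h|\sigma$ are regular and $\langle f_{i},(\alpha_{j}^{s})^{\vee}\rangle\geq0$ for $i\neq j$. Hence $a_{j}\geq1$ and $\lambda-f_{j}\in\Pi(Z,h)$. Since $e_{1}+\dots+e_{l}$ is bounded below on $Q_{h}$, finitely many such steps lead to a dominant weight. The other inclusion is clear. $\square$

\begin{lem}\label{criterion}
Let $L_{h}$ be ample and let $L_{k}$ be generated by global sections. If $\Pi(Z,h+k)\subset\Pi(Z,h)+\Pi(Y,k)$, then $M_{h,k}$ is surjective.
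\end{lem}

{\em Proof.} Let $\nu\in\Pi(Y,h+k)$. By the hypothesis and Lemma~\ref{raise}, there are $\lambda\in\Pi(Y,h)$ and $\mu\in\Pi(Y,k)$ with $\nu\in\lambda+\mu+M^{+}$. By Theorem~\ref{CM}, the image of $M_{h,k}$ contains
\[s^{h-\lambda}s^{k-\mu}\,\pi^{*}H^{0}(X,L_{\lambda+\mu}).\]
This module contains $V_{\nu}^{*}$, by Theorem~\ref{sections} applied to $X$. The lemma follows because $H^{0}(Y,L_{h+k})$ is multiplicity free. $\square$

\medskip

{\em Proof of the first point of Theorem~\ref{A}.} Let $L_{h}$ and $L_{k}$ be ample. If $h$ and $k$ are spherical, then $(O_{l})$ applied to $Z^{c}$ gives
\[\Pi(Y,h+k)\subset\Pi(Z^{c},h)+\Pi(Z^{c},k)\subset\Pi(Z,h)+\Pi(Z,k).\]
By Lemma~\ref{raise} for $h+k$, we obtain $\Pi(Z,h+k)=\Pi(Z,h)+\Pi(Z,k)$. This identity is unchanged if we add weights to $h$ and $k$. By Proposition~\ref{ample} it therefore holds for all ample $L_{h}$ and $L_{k}$. By Lemma~\ref{raise} for $k$, its right side is $\Pi(Z,h)+\Pi(Y,k)$, so Lemma~\ref{criterion} applies. $\square$

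\section{Stable subvarieties}

We now show that every smooth projective toric variety occurs in an open toric variety, together with its line bundles. The function $\varphi$ of the next lemma will let us extend these bundles without changing their positivity.

\begin{lem}\label{fan}
Let $V$ be a smooth projective toric variety of dimension $l-1\geq1$. There are a smooth fan $\Delta$ with support $\sigma_{0}$, a ray $\rho\in\Delta$ and a convex $\Delta$-linear function $\varphi$, integral on $N$, such that:
\begin{enumerate}
\item the proper faces of $\sigma_{0}$ belong to $\Delta$;
\item the stable divisor $Z_{\rho}$ is isomorphic to $V$;
\item $\varphi$ is linear on the union of the cones containing $\rho$, and it is strictly convex across every wall that does not contain $\rho$.
\end{enumerate}
\end{lem}

{\em Proof.} Identify $N$ with $\Z^{l-1}\times\Z$ in such a way that
\[\sigma_{0}=\{(v,s):\ s\geq\max(0,v_{1},\dots,v_{l-1})\}.\]
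This is possible because $s,s-v_{1},\dots,s-v_{l-1}$ is a basis of the dual lattice. Choose a lattice polytope $P_{0}$ whose outer normal fan is the fan of $V$. After a dilation and a translation, we may assume that its interior contains $0$ and the standard basis vectors. Set
\[\gamma=\{(v,s):\ s\geq p(v)\ \mbox{ for all }p\in P_{0}\}.\]
Then $\gamma\setminus\{0\}$ lies in the interior of $\sigma_{0}$. The proper faces of $\gamma$ are graphs of integral linear functions over the cones of the fan of $V$, so they are smooth.

We first extend $\gamma$ to a fan. Given positive rational numbers $w_{1},\dots,w_{l}$, define on $\sigma_{0}$
\[\psi(x)=-\min\Big\{\sum a_{i}w_{i}:\ a_{i}\geq0,\ x-\sum a_{i}e_{i}\in\gamma\Big\}.\]
This function is convex in our sense, and it vanishes exactly on $\gamma$. Its domains of linearity form a fan $\Delta_{1}$ which contains $\gamma$. Any other maximal cone is generated by a proper face $\tau$ of $\gamma$ and by some vectors $e_{i}$, $i\in I$, and there is a linear form which vanishes on $\tau$ and takes the value $w_{i}$ on $e_{i}$ for $i\in I$. Thus $\sum w_{i}f_{i}$ vanishes on
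\[\mathrm{span}(\tau)\cap\mathrm{span}(e_{i}:i\in I).\]
There are finitely many pairs $(\tau,I)$. Hence, for a general choice of the $w_{i}$, this can happen only if the intersection is zero. For such a choice, all the cones of $\Delta_{1}$ other than $\gamma$ are simplicial. The proper faces of $\sigma_{0}$ belong to $\Delta_{1}$, because the only rays on the boundary of $\sigma_{0}$ are generated by the $e_{i}$.

Next we resolve the cones other than $\gamma$ in the usual way \cite[\S11.1]{CLS}. At each step we make a star subdivision at a primitive lattice point of the half-open fundamental parallelepiped of a singular simplicial cone. The smallest cone containing such a point is singular, so it is not a proper face of $\gamma$ or of $\sigma_{0}$. Hence $\gamma$ and the proper faces of $\sigma_{0}$ are never subdivided. Let $\Delta_{2}$ be the resulting fan. The function $\psi$ is strictly convex on $\Delta_{1}$, and star subdivisions are projective \cite[Proposition 11.1.6]{CLS}. Therefore there is a strictly convex integral function $\varphi$ on $\Delta_{2}$.

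Finally, let $\rho$ be the ray through $(0,1)$, which is interior to $\gamma$. Let $\Delta$ be the star subdivision of $\Delta_{2}$ at $\rho$. The new cones are the $\rho+\tau$, with $\tau$ a proper face of $\gamma$. They are smooth, and their images in $\R^{l-1}$ form the fan of $V$. The walls of $\Delta$ which do not contain $\rho$ are walls of $\Delta_{2}$, so $\varphi$ has the required properties. $\square$

\begin{prop}\label{transfer}
Let $G/H$ have rank $l\geq2$. Let $V$ be a smooth projective toric variety of dimension $l-1$, and let $A_{1}$, $A_{2}$ be line bundles on $V$ generated by global sections. There are a projective complete symmetric variety $Y$ and spherical line bundles $L_{1}$, $L_{2}$ on $Y$ generated by global sections, such that:
\begin{enumerate}
\item $Y\rightarrow X$ is an isomorphism outside the closed orbit of $X$;
\item each of $L_{1}$, $L_{2}$, $L_{1}\otimes L_{2}$ is ample if the corresponding bundle $A_{1}$, $A_{2}$, $A_{1}\otimes A_{2}$ is ample, and $L_{1}=L_{2}$ if $A_{1}=A_{2}$;
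\item if the product of sections of $L_{1}$ and $L_{2}$ is surjective, then so is the product of sections of $A_{1}$ and $A_{2}$.
\end{enumerate}
\end{prop}

{\em Proof.} Let $Y$ correspond to the fan of Lemma~\ref{fan}. The first point holds because the proper faces of $\sigma_{0}$ are not subdivided.

Let $g_{i}$ be a support function of $A_{i}$ on the fan of $V$. Let $\widetilde{g}_{i}$ be the $\Delta$-linear function which equals $(v,s)\mapsto g_{i}(v)$ on $\gamma$ and vanishes on the rays outside $\gamma$. It is integral because $\Delta$ is smooth. Let $\eta\in M$ be a regular weight, for example the sum of the positive restricted roots. For positive integers $a$ and $b$ set
\[h_{i}=\widetilde{g}_{i}+a\varphi+b\eta,\qquad L_{i}=L_{h_{i}}.\]
On $\gamma$, the function $h_{i}$ differs from $\widetilde{g}_{i}$ by a linear function. Hence $L_{i}|V\cong A_{i}$, and across the walls containing $\rho$ the function $h_{i}$ is convex, or strictly convex, exactly where $g_{i}$ is. For $a$ large, $h_{i}$ is strictly convex across all the other walls. Once $a$ is fixed, all the $h_{i}|\sigma$ are regular for $b$ large. Proposition~\ref{ample} now shows that the $L_{i}$ are generated by global sections, and it gives the second point. The same construction applied to an ample bundle on $V$ shows that $Y$ is projective.

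Set $L=L_{1}\otimes L_{2}$. The variety $V=Z_{\rho}$ is complete, so it is a closed stable subvariety of $Z^{c}$. Consider the restrictions
\[H^{0}(Y,L)\longrightarrow H^{0}(Z^{c},L|Z^{c})\longrightarrow H^{0}(V,A_{1}\otimes A_{2}).\]
The first is surjective by Theorem~\ref{sections}. The second is surjective because $L|Z^{c}$ is generated by global sections: the two spaces have bases indexed by the lattice points of a polytope and of one of its faces. Restriction commutes with products, so the third point follows. $\square$

\medskip

{\em End of the proof of Theorem~\ref{A}.} The second point is trivial for $l=1$, and it follows from Proposition~\ref{transfer} for $l\geq2$.

For the third point, consider the following statement.
\begin{quote}
$(*)$ The map $H^{0}(V,A)^{\otimes2}\rightarrow H^{0}(V,A^{\otimes2})$ is surjective for every ample line bundle $A$ on every smooth projective toric variety $V$.
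\end{quote}
By the well known Cayley construction, $(*)$ implies $(O_{d})$ for all $d$. Indeed, if $A_{1}$ and $A_{2}$ are ample, then $\mathbf{P}(A_{1}\oplus A_{2})$ is a smooth toric variety on which $\mathcal{O}(1)$ is ample. The product of sections of $A_{1}$ and $A_{2}$ is the part of bidegree $(1,1)$ of the map $\mathrm{Sym}^{2}H^{0}(\mathcal{O}(1))\rightarrow H^{0}(\mathcal{O}(2))$. In turn, the statements $(O_{d})$ applied to the pairs $(A,A^{\otimes n})$ give Oda's conjecture, which contains $(*)$. So these three assertions are equivalent.

Now (a) implies (b) by the first point, and (b) clearly implies (c). Assume (c), and let $V$ and $A$ be as in $(*)$. Choose $G/H\in\mathcal{F}$ of rank $l\geq\dim V+2$. Apply Proposition~\ref{transfer} to $V\times\mathbf{P}^{l-1-\dim V}$, with $A_{1}=A_{2}=A\boxtimes\mathcal{O}(1)$. By the K\"unneth formula we obtain $(*)$, and hence (a). $\square$

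\section{Open toric varieties with fibres of dimension at most 2}

Every lattice point of $Q_{h+k}$ lies above a point of a bounded face, but the latter is usually not a lattice point. For this reason the results of \cite{F} and \cite{HNPS} on lattice points are not sufficient for us. We need a statement on all the real points of a sum of two polygons.

\subsection{Polygons}

The covering property below is of the kind studied by Haase and Hofmann \cite{HH} under the name of convex normality of pairs. They obtain it when each edge of one polytope is long compared with the corresponding edge of the other. Here we make no hypothesis on the lengths.

\begin{prop}\label{cover}
Let $P\subset\R^{2}$ be a smooth lattice polygon which is not a unimodular triangle. Let $Q\subset\R^{2}$ be a lattice polytope whose normal fan is refined by that of $P$. Then
\[P+Q=\bigcup_{q\in Q\cap\Z^{2}}(P+q).\]
\end{prop}

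\begin{lem}\label{near}
Let $P$ be as above, let $\phi$ be the primitive outer normal of an edge of $P$, and let $K=z-tP$ with $z\in\R^{2}$ and $t>1$. Then $K$ has an interior lattice point $m$ such that $\phi(m)\leq\min_{K}\phi+1$.
\end{lem}

{\em Proof.} Choose lattice coordinates in which the edge goes from $(0,0)$ to $(n,0)$, with $n\geq1$, and the other edge at $(0,0)$ has direction $(0,1)$. The other edge at $(n,0)$ has direction $(b,1)$ for some integer $b$. So $P$ contains $(0,1)$ and $(n+b,1)$, and $n+b\geq0$.

If $n+b=0$, then $P$ is a triangle, and smoothness at $(0,1)$ forces $n=1$. This is excluded. Hence $P$ contains $[0,1]^{2}$. It follows that $K$ contains a square of side $t>1$ with one side on the edge where $\phi$ is minimal. The first lattice line parallel to that edge and strictly beyond it contains an interior lattice point of the square. $\square$

\medskip

{\em Proof of Proposition~\ref{cover}.} Translate $P$ by a real vector so that $0$ is an interior point; this does not affect the statement. Define the continuous function
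\[F(z)=\min\{t\geq0:\ (z-tP)\cap Q\cap\Z^{2}\neq\emptyset\}.\]
We have to show that $F\leq1$ on $P+Q$. This holds on the boundary. Indeed, an edge of $P+Q$ is the sum of an edge of $P$, of lattice length at least 1, and of a vertex or a parallel edge of $Q$.

Suppose that the maximum $t$ of $F$ on $P+Q$ is greater than 1. Among the points where it is attained, choose $z$ of largest Euclidean norm. It is an interior point of $P+Q$. Set $K=z-tP$. No lattice point of $Q$ is interior to $K$. We call \emph{contact points} the lattice points of $Q$ on the boundary of $K$.

{\em The contact points are not collinear.} Suppose that they lie on a line. Choose an outer normal $n_{q}$ of $K$ at each contact point $q$. If the line supports $K$, choose the same normal for all of them. Otherwise there are at most two contact points. If some vector $v$ satisfied $n_{q}(v)<0$ for all $q$, we would have $F(z+\varepsilon v)>t$ for small $\varepsilon>0$. So there are exactly two contact points, and their normals are opposite. Let $v\neq0$ be annihilated by both. For small $\varepsilon$, no lattice point of $Q$ is interior to $K\pm\varepsilon v$, so $F(z\pm\varepsilon v)=t$. This contradicts the choice of $z$.

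The convex hull of the contact points is therefore a lattice polygon in $K\cap Q$. It contains a unimodular triangle, whose vertices $q_{0},q_{1},q_{2}$ are again contact points. In particular $\dim Q=2$.

{\em The interior lattice points of $K$ lie beyond a single side of this triangle.} Such points exist by Lemma~\ref{near}. Write one of them as $m=x_{0}q_{0}+x_{1}q_{1}+x_{2}q_{2}$, with integers $x_{i}$ of sum 1. If two coefficients were non-positive, say $x_{1}$ and $x_{2}$, then $q_{0}=(m-x_{1}q_{1}-x_{2}q_{2})/x_{0}$ would be interior to $K$. So exactly one coefficient is non-positive. If it is $x_{0}$, then
\[m_{0}:=q_{1}+q_{2}-q_{0}=\frac{m+(x_{2}-1)q_{1}+(x_{1}-1)q_{2}}{x_{1}+x_{2}-1}\]
is interior to $K$. Define $m_{1}$ and $m_{2}$ in the same way. The midpoint of any two of the $m_{i}$ is one of the $q_{i}$, so only one of the $m_{i}$ is interior to $K$. Let it be $m_{0}$. Then every interior lattice point of $K$ satisfies $x_{1}\geq1$ and $x_{2}\geq1$.

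{\em Conclusion.} Since $m_{0}\notin Q$, there is an edge of $Q$ whose primitive outer normal $\phi$ satisfies $\phi(m_{0})>\max_{Q}\phi$. Comparing $m_{0}$ with $q_{1}$ and $q_{2}$, we get $\phi(q_{i})\geq\phi(q_{0})+1$ for $i=1,2$. Thus every interior lattice point $m$ of $K$ satisfies
\[\phi(m)\geq\phi(q_{0})+2\geq\min_{K}\phi+2.\]
But $\phi$ is also the outer normal of an edge of $P$, so this contradicts Lemma~\ref{near}. $\square$

\medskip

The proposition is false when $P=Q$ is a unimodular triangle, because the middle triangle of $2P$ is not covered. We will treat such faces by moving one lattice step away from them. The first lattice layer along a facet is also used in \cite{CL}.

\subsection{Bounded faces}

\begin{thm}\label{open}
Suppose that all the complete stable subvarieties of $Z$ have dimension at most 2. Let $h$ be strictly convex and let $k$ be convex. Then every element of $\Pi(Z,h+k)$ is the sum of an element of $\Pi(Z,h)$ and of an element of $\Pi(Z,k)$ lying on a bounded face of $Q_{k}$.
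\end{thm}

{\em Proof.} After translations we may assume that the vertices of $Q_{h}$ and $Q_{k}$ belong to $M$. Let $z\in Q_{h+k}\cap M$. Choose a point $\zeta$ of $Q_{h+k}\cap(z-C)$ at which $e_{1}+\dots+e_{l}$ is minimal. The smallest face of $Q_{h+k}$ containing $\zeta$ is bounded. Otherwise it would contain $\zeta-\varepsilon c$ for some non-zero $c\in C$ and some $\varepsilon>0$.

Let $\tau\in\Delta$ be the normal cone of this face. The face equals $F_{h}+F_{k}$, where $F_{h}$ and $F_{k}$ are the faces of $Q_{h}$ and $Q_{k}$ associated to $\tau$. Here $F_{h}$ is a smooth polytope of dimension at most 2, and its normal fan refines that of $F_{k}$. Since $Q_{h}+C=Q_{h}$, it is enough to find a point $\xi$ of the segment $[\zeta,z]$ and a point $q\in F_{k}\cap M$ such that $\xi-q\in Q_{h}$.

If $F_{h}$ is not a unimodular triangle, we can take $\xi=\zeta$. This is Proposition~\ref{cover} when $\dim F_{h}=2$, and it is obvious when $\dim F_{h}\leq1$.

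Suppose now that $F_{h}$ is a unimodular triangle. Let $v_{1},\dots,v_{l-2}$ be the primitive generators of $\tau$. The maximal cones containing $\tau$ are obtained by adding two of three primitive vectors $n_{0},n_{1},n_{2}$, and
\[n_{0}+n_{1}+n_{2}=\sum a_{j}v_{j}\]
for suitable integers $a_{j}$. For $g\in\{h,k,h+k\}$ and $p\in M_{\R}$ set
\[x_{j}^{g}(p)=p(v_{j})-g(v_{j}),\qquad y_{i}^{g}(p)=p(n_{i})-g(n_{i}).\]
These functions are non-negative on $Q_{g}$, and they satisfy
\begin{equation}\label{relation}
y_{0}^{g}+y_{1}^{g}+y_{2}^{g}=d_{g}+\sum a_{j}x_{j}^{g},
\end{equation}
where $d_{h}=1$, $d_{k}=d$ is a non-negative integer, and $d_{h+k}=d+1$. The face $F_{k}$ is defined by $x_{j}^{k}=0$ and $y_{i}^{k}\geq0$ for all $j$ and $i$. Its lattice points are the points where the $y_{i}^{k}$ are integers.

We first find a simple region inside $Q_{h}$. Let $w_{i}$ be the vertex of $F_{h}$ at which $y_{i}^{h}=1$. Let $u_{ij}$ be the primitive vector of the edge of $Q_{h}$ which leaves $w_{i}$ and along which $x_{j}^{h}$ increases. Adding $u_{ij}$ increases $x_{j}^{h}$ by 1, changes $y_{i}^{h}$ by $a_{j}$, and leaves the other functions fixed. Since $w_{i}+u_{ij}\in Q_{h}$, we have $a_{j}\geq-1$.

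Consider the face of $Q_{h}$ on which all the $x^{h}_{j'}$ with $j'\neq j$ vanish. It has dimension 3, so it is unbounded by hypothesis. By (\ref{relation}) this excludes $a_{j}=-1$. If $a_{j}=0$, then $u_{ij}$ does not depend on $i$ and the face is contained in $F_{h}+\R^{+}u_{ij}$; hence $u_{ij}\in C$.

Let $J=\{j:a_{j}\geq1\}$. We claim that $Q_{h}$ contains
\[D=\Big\{p:\ x_{j}^{h}(p)\geq0\ \ \forall j,\quad y_{i}^{h}(p)\geq0\ \ \forall i,\quad \sum_{j\in J}x_{j}^{h}(p)\leq1\Big\}.\]
Indeed, a point $p\in D$ is the convex combination, with coefficients proportional to the $y_{i}^{h}(p)$, of the three points $w_{i}+\sum_{j}x_{j}^{h}(p)u_{ij}$. Each of these belongs to
\[\conv\{w_{i},\ w_{i}+u_{ij}\ (j\in J)\}+C\subset Q_{h}.\]

We can now choose $\xi$. The function $x=\sum_{j\in J}x_{j}^{h+k}$ vanishes at $\zeta$, and $x(z)$ is a non-negative integer.
\begin{itemize}
\item If $x(z)=0$, take $\xi=z$. By (\ref{relation}) the $y_{i}^{h+k}(\xi)$ are non-negative integers with sum $d+1$.
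\item If $x(z)\geq1$, take the point $\xi\in[\zeta,z]$ with $x(\xi)=1$. The three numbers $y_{i}^{h+k}(\xi)$ are non-negative, and their sum is at least $d+2$. So the sum of their integral parts is greater than $d-1$.
\end{itemize}
In both cases there are integers $b_{i}$ with $0\leq b_{i}\leq y_{i}^{h+k}(\xi)$ and $b_{0}+b_{1}+b_{2}=d$. Let $q$ be the lattice point of $F_{k}$ with $y_{i}^{k}(q)=b_{i}$. Then $\xi-q\in D\subset Q_{h}$. $\square$

\medskip

{\em Proof of Theorem~\ref{B}.} The complete stable subvarieties of $Z$ lie in the fibre of $\pi$ over the origin of $\mathbf{A}^{l}$, so they have dimension at most 2. Write $L_{1}=L_{h}$ and $L_{2}=L_{k}$. By Proposition~\ref{ample}, $h$ is strictly convex, $k$ is convex, and the vertices of $Q_{k}$ are dominant. Hence every point of a bounded face of $Q_{k}$ is dominant. Theorem~\ref{open} then gives $\Pi(Z,h+k)\subset\Pi(Z,h)+\Pi(Y,k)$, and Lemma~\ref{criterion} applies. Projective normality follows by taking the powers of $L_{1}$ as $L_{2}$. Finally, the fibres of $\pi$ are fibres of the birational map $Z\rightarrow\mathbf{A}^{l}$, so their dimension is at most $l-1$. $\square$

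\medskip

Zariski proved that a product of integrally closed ideals in a regular local ring of dimension 2 is integrally closed. Theorem~\ref{open} gives a monomial analogue in dimension 3.

\begin{cor}
Let $I$ and $I'$ be non-zero integrally closed monomial ideals of $\mathbf{C}[t_{1},t_{2},t_{3}]$. If the normalized blow-up $Z$ of $I$ is smooth and $I'\mathcal{O}_{Z}$ is invertible, then $II'$ is integrally closed.
\end{cor}

{\em Proof.} The Newton polyhedra of $I$ and $I'$ are $Q_{h}$ and $Q_{k}$, with $h$ strictly convex and $k$ convex on the fan of $Z$. The monomials of $I$, of $I'$ and of the integral closure of $II'$ correspond to the lattice points of $Q_{h}$, $Q_{k}$ and $Q_{h+k}$. $\square$

\section{Line bundles generated by global sections}

{\em Proof of Theorem~\ref{C}.} Consider the lattice polygons
\begin{align*}
P_{1}&=\conv\{(0,0),(1,0),(11,5),(10,5),(6,4),(3,3),(1,2),(0,1)\},\\
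P_{2}&=\conv\{(0,0),(7,1),(13,2),(18,3),(22,4),(25,5)\}.
\end{align*}
In counterclockwise order, the primitive edge vectors of $P_{1}+P_{2}$ are
\[(1,0),\ (7,1),(6,1),\dots,(2,1),\ (-1,0),\ (-5,-1),(-4,-1),\dots,(0,-1).\]
Any two cyclically consecutive vectors have determinant 1. Hence $P_{1}+P_{2}$ defines a smooth projective toric surface $S$. The polygons $P_{i}$ define line bundles $A_{i}$ on $S$ generated by global sections, and $A_{1}\otimes A_{2}$ is ample.

The point $(4,1)$ belongs to $P_{1}+P_{2}$, because it is the midpoint of $(0,1)+(0,0)$ and $(1,0)+(7,1)$. The lattice points of $P_{1}$ have abscissae $0,1$ at height 0 and $0,1,2,3$ at height 1. Those of $P_{2}$ have abscissa $0$ at height 0 and $5,6,7$ at height 1. So the sums at height 1 have abscissae $0,1,2,3,5,6,7,8$, and $(4,1)$ is not one of them. Therefore the product of sections of $A_{1}$ and $A_{2}$ is not surjective.

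The same holds for the bundles $A_{i}\boxtimes\mathcal{O}(1)$ on $S\times\mathbf{P}^{l-3}$, and Proposition~\ref{transfer} gives the theorem. $\square$

\end{document}
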